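# Crepant resolutions of type A Slodowy slices and of Dynkin quiver varieties are automatically projective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamagishi classified the projective crepant resolutions of a Slodowy slice in a nilpotent orbit closure of type A. We remove the projectivity hypothesis by proving that every proper crepant resolution of such a slice is projective. The same holds for all quiver varieties of Dynkin type, for those of affine type with $v\ge\delta$, and for symmetric powers of Kleinian singularities. Among connected graphs with at least three vertices, automatic projectivity holds exactly in types $A,D,E$ and $\tilde A$.

## 1. Introduction

Varieties are separated and defined over $\mathbb C$. A *crepant resolution* is a proper birational crepant morphism from a smooth variety. It is **not** assumed to be projective. Resolutions of $X$ are considered up to isomorphism over $X$. Graphs are finite and have no loops.

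### Known results

Let $\mathcal S_{\mathbf d',\mathbf d}$ be the intersection of the nilpotent orbit closure $\overline{O_{\mathbf d}}\subset\mathfrak{sl}_m$ with a Slodowy slice at a point of $O_{\mathbf d'}\subset\overline{O_{\mathbf d}}$. Yamagishi [Y] proved that its *projective* crepant resolutions are exactly the restrictions of the Springer resolutions $T^*(SL_m/P)\to\overline{O_{\mathbf d}}$. He also gave a product formula for their number.

These slices are Nakajima quiver varieties $\mathfrak M_0(v,w)$ of type A [M]. Call $(v,w)$ *simple* if the framed preprojective algebra has a simple module of dimension $(1,v)$. Bellamy, Craw and Schedler [BCS] extended Yamagishi's classification to every graph: for simple $(v,w)$, each *projective* crepant resolution of $\mathfrak M_0(v,w)$ is some $\mathfrak M_\theta(v,w)$. Bellamy and Craw [BC] proved the same for symmetric powers of Kleinian singularities.

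Projectivity is a real restriction. Nonprojective crepant resolutions were found by Arbo and Proudfoot for hypertoric varieties [AP], and were classified by Hubbard for hyperpolygon spaces [H]. Kaplan and Schedler [KS] constructed many for quiver varieties, including one of type $\tilde D_4$. They give evidence that most crepant resolutions are nonprojective when the quiver is large.

### New results

**Theorem A.** Every crepant resolution of $\mathcal S_{\mathbf d',\mathbf d}$ is projective. Hence every crepant resolution is the restriction of a Springer resolution of $\overline{O_{\mathbf d}}$, and Yamagishi's formula counts all crepant resolutions.

This is a special case of the next theorem, in which $\delta$ is the minimal positive imaginary root.

**Theorem B.** Every crepant resolution of $X$ is projective in each of the following cases.

1. $X=\mathfrak M_0(v,w)$ for a Dynkin graph of type $A$, $D$ or $E$, with $v,w$ arbitrary.
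2. $X=\mathfrak M_0(v,w)$ for an affine Dynkin graph, with $(v,w)$ simple and $v\ge\delta$.
3. $X=\operatorname{Sym}^n(\mathbb C^2/\Gamma)$, with $n\ge2$ and $\Gamma\subset SL_2(\mathbb C)$ finite and nontrivial.

**Theorem C.** For a connected graph with at least three vertices, the following are equivalent.

1. For every simple $(v,w)$, every crepant resolution of $\mathfrak M_0(v,w)$ is projective.
2. The graph has type $A$, $D$, $E$ or $\tilde A$.

In particular, the condition $v\ge\delta$ in Theorem B cannot be dropped in any type $\tilde D$ or $\tilde E$.

The first step of the proof works for all graphs. For quiver varieties it settles the questions of finiteness and diffeomorphism type mentioned in the introduction of [KS].

**Theorem D.** For any graph and any simple $(v,w)$, every crepant resolution of $\mathfrak M_0(v,w)$ is the geometric quotient of an open subset of $\mu^{-1}(0)$. There are finitely many crepant resolutions, and they are all diffeomorphic.

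We do not treat resolutions by algebraic spaces, or Slodowy slices outside type A.

The proof of Theorem B runs as follows. We realize a crepant resolution as a moduli space of modules and deform it over the whole space of moment map parameters (§3). Over each root hyperplane the deformation chooses a sign (§4). Dimension counts constrain these signs in rank two (§5). The constraints force the signs to come from a single stability parameter (§6).

## 2. Preliminaries

### Modules

Fix a graph with vertex set $I$, simple roots $e_i$ and Cartan form $(\ ,\ )$ on $\mathbb Z^I$. Let $\operatorname{ht}$ denote the sum of the coordinates. For $v,w\in\mathbb N^I$, let $\mu$ be Nakajima's moment map for $G=\prod GL(v_i)$.

For $\lambda\in\mathbb C^I$, a *framed module over $\lambda$* is a point of $\mu^{-1}(\lambda)$. As in [CB1], we regard it as a module of dimension $(1,v)$ for the deformed preprojective algebra of the graph obtained by adding a vertex $\infty$ joined to each $i$ by $w_i$ edges. A module is *unframed* if it vanishes at $\infty$. A *brick* is a module with endomorphism ring $\mathbb C$. Put
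$$a(\gamma)=w\cdot\gamma-(v,\gamma),\qquad d=d(v)=2w\cdot v-(v,v).$$
Then $a$ is linear, and
$$d(v-\xi)=d-2a(\xi)-(\xi,\xi).\tag{2.1}$$

Let $\theta\in\mathbb R^I$, and write $\theta(B)=\theta\cdot\dim B$. A framed module $M$ is *$\theta$-semistable* if $\theta\le0$ on its nonzero unframed submodules and $\theta\ge0$ on its nonzero unframed quotients. It is *$\theta$-stable* if these inequalities are strict. So
$$\omega(M)=\{\theta: M\text{ is }\theta\text{-semistable}\}$$
is a polyhedral cone, and $M$ is $\theta$-stable exactly when $\theta$ lies in its interior. An unframed module $B$ with $\theta(B)=0$ is $\theta$-stable if $\theta<0$ on its proper nonzero submodules, and $\theta$-semistable if $\theta\le0$ on them. Stable modules are bricks.

Call $\theta$ *generic* if $\theta(\xi)\ne0$ for all $0<\xi\le v$. For generic $\theta$ put
$$\mathcal X=\mu^{-1}(\mathbb C^I)/\!/G,\qquad \mathcal Y_\theta=\mu^{-1}(\mathbb C^I)^{\theta\text{-st}}/G .$$
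A subscript $\lambda$ denotes the fibre over $\lambda$. Write $X=\mathfrak M_0(v,w)$ and $Y_\theta=\mathfrak M_\theta(v,w)$ for the reduced fibres over $0$. We abbreviate $\theta=\pm(1,\dots,1)$ to $\pm$. Thus $\mathcal Y_-$ consists of the modules with no nonzero unframed quotient, and $\mathcal Y_+\cap\mathcal Y_-$ consists of the simple modules.

Duality exchanges submodules and quotients, so each statement below has a dual, which we use freely.

### Facts from the literature

**(F1)** [CB1, CBK] For modules $A,B$ over the same parameter there is a three-term complex $\mathcal C^0\to\mathcal C^1\to\mathcal C^2$. It is exact as a functor of $A$ and of $B$, and in families it is a complex of vector bundles. Its cohomology is
$$H^0=\operatorname{Hom}(A,B),\qquad H^1=\operatorname{Ext}^1(A,B),\qquad H^2=\operatorname{Hom}(B,A)^*.$$
Its Euler characteristic is the Cartan pairing of the dimension vectors. If one module is unframed of dimension $\gamma$ and the other is framed of dimension $v-\xi$, this equals $-a(\gamma)-(\xi,\gamma)$.

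**(F2)** [N1, N2, CB1] The points of $\mathcal X$ are the semisimple modules. The space $\mathcal Y_\theta$ carries a universal family, is projective over $\mathcal X$, and is smooth over $\mathbb C^I$. Its fibres are either all empty or all nonempty connected symplectic manifolds of dimension $d$, with tangent spaces $\operatorname{Ext}^1(M,M)$. They are nonempty exactly when $\Lambda_w-\sum v_i\alpha_i$ is a weight of the integrable module $L(\Lambda_w)$.

**(F3)** [CB1, Theorem 1.2], [CBV] Put $p(\beta)=1-(\beta,\beta)/2$.

- A simple unframed module of dimension $\beta$ exists over $\lambda$ if and only if $\beta$ is a positive root, $\lambda\cdot\beta=0$, and $p(\beta)>\sum p(\beta_k)$ for every proper decomposition of $\beta$ into positive roots orthogonal to $\lambda$. These modules then form an irreducible family of dimension $2p(\beta)$.
- If $\beta$ is a primitive positive root and $\lambda\cdot\beta=0=\theta(\beta)$, there is a $\theta$-semistable module of dimension $\beta$ over $\lambda$. It is stable for general such $\theta$.
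- An unframed brick of dimension $\beta$ is a smooth point of the moment map. So it deforms over a neighbourhood of $\lambda$ in $\beta^\perp$.

Until the end of §6 we assume:

> **(H)** All $v_i$ are positive. Either $(v,w)$ is simple, or the graph is affine, $v=n\delta$ with $n\ge2$, and $w=e_0$ for an extending vertex $0$.

In the second case $X=\operatorname{Sym}^n(\mathbb C^2/\Gamma)$. In both cases $a(e_i)\ge0$ for all $i$. In the first case this follows from (F1), applied to a simple framed module and a vertex simple. For an affine graph, $a(\delta)=w\cdot\delta\ge1$.

**(F4)** The variety $X$ has symplectic, hence canonical Gorenstein, singularities [BS], and each $Y_\theta\to X$ is a crepant resolution. There is a set $R$ of generic parameters such that:

- every projective $\mathbb Q$-factorial terminalization of $X$ is $Y_\theta$ for some $\theta\in R$;
- for $\theta,\theta'\in R$, the modules in $Y_\theta$ that are not $\theta'$-stable have codimension at least two.

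For simple $(v,w)$ see [BCS, Theorems 1.1 and 1.2], and for the symmetric powers see [BC, Theorem 1.2 and its proof]. In both papers $R$ comes from a region that is identified with the movable cone, and whose interior walls have unstable loci of codimension at least two.

**(F5)** Symplectic resolutions are semismall [Kal]. By scaling and semicontinuity, $\dim(\mathcal Y_{\theta,\lambda}\times_{\mathcal X}\mathcal Y_{\theta,\lambda})\le d$ for every $\lambda$. So a subvariety of codimension $c$ in $\mathcal Y_{\theta,\lambda}$ has image of dimension at least $d-2c$ in $\mathcal X$.

### Loci of homomorphisms

Call a nonzero unframed submodule $E\subset M$ *good* if $\operatorname{Hom}(M,M/E)=\mathbb C$. Equivalently, no nonzero map $M\to M/E$ has unframed image.

**Lemma 2.1.** Let $M\in\mathcal Y_{\theta,\lambda}$, and let $E$ be an unframed module of dimension $\gamma$ over $\lambda$. Let $E_t$, over $\lambda_t$, be a deformation of $E$ with smooth base $(T,0)$. Put $\mathcal Y_T=\mathcal Y_\theta\times_{\mathbb C^I}T$.

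(a) If $\operatorname{Hom}(E,M)\ne0=\operatorname{Hom}(M,E)$, the locus $\{(M',t):\operatorname{Hom}(E_t,M')\neq0\}$ has codimension at most $a(\gamma)+1$ in $\mathcal Y_T$ at $(M,0)$.

(b) A good embedding $E\subset M$ extends to embeddings $E_t\subset M_t$ for $t$ near $0$, with $M_0=M$.

(c) The modules in $\mathcal Y_{\theta,\lambda}$ that admit a good embedding of $E$ form a set of codimension at least $a(\gamma)+1$.

*Proof.* Consider the complex $\mathcal C^\bullet(E_t,M')$ on $\mathcal Y_T$. If $\operatorname{Hom}(M,E)=0$, then near $(M,0)$ the kernel $\mathcal K$ of $\mathcal C^1\to\mathcal C^2$ is a vector bundle of rank $\operatorname{rk}\mathcal C^0+a(\gamma)$. The locus in (a) is where $\mathcal C^0\to\mathcal K$ is not injective. So (a) is the usual determinantal bound.

Now let $E\subset M$ be good. Since $M$ is a brick, $\operatorname{Hom}(M,E)=0$. The triples $(M',t,f)$ with $f\in\operatorname{Hom}(E_t,M')$ form the zero locus of a section of $\mathcal K$ on the total space of $\mathcal C^0$. At the given embedding, the derivative of this section with $t$ fixed is onto provided that $H^1(M,M)\to H^1(E,M)$ is onto. There is an exact sequence
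$$H^1(M,M)\to H^1(E,M)\to H^2(M/E,M)\to H^2(M,M).$$
The last map is dual to $\operatorname{Hom}(M,M)\to\operatorname{Hom}(M,M/E)$, which is onto by goodness. Hence the first map is onto.

The space of triples is therefore smooth over $T$ at our point, of relative dimension $d-a(\gamma)$. This gives (b). Rescaling $f$ does not change $M'$, which gives (c). ∎

## 3. Crepant resolutions as moduli spaces

In this section the graph is arbitrary. Glue the finitely many distinct $\mathcal Y_\theta$ along their common modules. The result is a smooth irreducible nonseparated scheme $\mathcal B$ over $\mathcal X$. Fix a crepant resolution $Y'\to X$.

**Proposition 3.1.** There is an open immersion $Y'\hookrightarrow\mathcal B_0$ over $X$.

*Proof.* Let $U\subset Y'$ be an affine open subset. Choose a smooth variety $\bar U\supset U$ that is projective and birational over $X$. The discrepancy divisor $D$ of $\bar U\to X$ is effective and disjoint from $U$. By [BCHM], a minimal model program for $\bar U$ over $X$ ends with a projective $\mathbb Q$-factorial terminalization. At each step the contracted curves are negative on the transform of $D$, so they lie in its support. Thus $U$ is never modified. By (F4), $U$ is an open subset of some $Y_\theta$ with $\theta\in R$.

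Cover $Y'$ by such sets, with open immersions $j_k:U_k\to Y_{\theta_k}$. By (F4), outside a subset of codimension at least two in $U_k\cap U_l$, both $j_k$ and $j_l$ take values in $Y_{\theta_l}$. There they agree, because $Y_{\theta_l}\to X$ is separated and birational. So the two pullbacks of the universal families are isomorphic outside codimension two. By Hartogs' theorem they are isomorphic on all of $U_k\cap U_l$, and therefore $j_k=j_l$ there.

The $j_k$ glue to a birational local isomorphism $Y'\to\mathcal B_0$ onto its image. It is injective, because distinct points of the separated variety $Y'$ have distinct local rings. ∎

From now on we regard $Y'$ as a subset of $\mathcal B_0$. Let $\mathcal W$ be the closure of the locus of simple modules, embedded diagonally in the fibre product over $\mathcal X$ of all the $\mathcal Y_\theta$. This locus is nonempty, since every module over a general $\lambda$ is simple. Each projection $p_\theta:\mathcal W\to\mathcal Y_\theta$ is proper and birational with smooth target, so it has connected fibres. By density and the separatedness of $\mathcal Y_{\theta'}$,
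$$p_\theta(z)\in\mathcal Y_{\theta'}\iff p_\theta(z)=p_{\theta'}(z).\tag{3.1}$$

The next proposition uses the classical topology.

**Proposition 3.2.** There are an open subset $\mathcal Y'\subset\mathcal B$ with $\mathcal Y'_0=Y'$ and a proper continuous surjection $\sigma:\mathcal W\to\mathcal Y'$ that locally coincides with one of the maps $p_\theta$.

*Proof.* Let $\mathcal B^+\subset\mathcal W\times\mathcal B$ be the union of the graphs of the $p_\theta$, with projections $q:\mathcal B^+\to\mathcal W$ and $p:\mathcal B^+\to\mathcal B$. By (3.1), $p^{-1}(\mathcal Y_\theta)$ is the graph of $p_\theta$. Hence $q$ is a local homeomorphism and $p$ is proper.

*A section over $\mathcal W_0$.* Consider the local homeomorphism $q:p^{-1}(Y')\to\mathcal W_0$. Its source is Hausdorff and proper over $X$, because $Y'$ is. So it is a finite covering. The base is connected, since $Y_\theta$ and the fibres of $p_\theta$ are connected. Over a point of $X$ where $Y'\to X$ is an isomorphism, the fibres of the covering have at most one point. So the covering has degree one. Let $s_0$ be its inverse.

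*Extending the section.* A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood [God, II.3.3]. So $s_0$ extends to a continuous section $s_1$ of $q$ near $\mathcal W_0$.

The group $\mathbb R_{>0}$ acts on all our spaces by scaling the linear maps in a module, and it contracts $\mathcal X$ to its vertex. Choose a smooth proper function $\rho:\mathcal X\to\mathbb R_{\ge0}$ that is homogeneous of positive degree. Since $\mathcal W\to\mathcal X$ is proper, $s_1$ is defined on $\{\rho<\varepsilon\}$ for some $\varepsilon>0$.

For $z\in\mathcal W$, the map $t\mapsto t^{-1}s_1(tz)$ is continuous on the interval where $\rho(tz)<\varepsilon$. It takes values in the discrete set $q^{-1}(z)$, so it is constant. Call its value $s(z)$. Then $s$ is a continuous equivariant section of $q$ over $\mathcal W$. The same constancy argument, applied to $s_0$, shows that $s=s_0$ on $\mathcal W_0$.

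Put $\sigma=p\circ s$ and $\mathcal Y'=\sigma(\mathcal W)$. Then $\sigma$ is locally one of the $p_\theta$, and $\mathcal Y'_0=Y'$.

*Openness.* Let $M\in\mathcal Y_\theta$. By (3.1), on the connected set $p_\theta^{-1}(M)$ each $p_{\theta'}$ is either always or never equal to $M$. The same therefore holds for $\sigma$. So the open set $s(\mathcal W)$ equals $p^{-1}(\mathcal Y')$. As $p$ is proper and surjective, $\mathcal Y'$ is open and $\sigma$ is proper. ∎

**Proof of Theorem D.** Delete the vertices with $v_i=0$. The first assertion is Proposition 3.1.

Partition $\mathcal W$ into finitely many connected sets on each of which the relations $p_\theta=p_{\theta'}$ are constant. Over each such set, $q$ is a trivial finite covering. So $q$ has finitely many continuous sections, and there are finitely many $Y'$.

By Proposition 3.2, $\mathcal Y'$ is a Hausdorff manifold, proper over $\mathcal X$, and $\lambda:\mathcal Y'\to\mathbb C^I$ is a submersion. The map $(\lambda,\rho)$ is a submersion along the compact set $\{\lambda=0,\ \rho=1\}$. By homogeneity it is a submersion on $\{|\lambda|<\varepsilon,\ \rho\ge1\}$ for small $\varepsilon$. Ehresmann's argument, using vector fields that preserve $\rho$ where $\rho$ is large, trivializes the family near $\lambda=0$. So $Y'$ is diffeomorphic to $\mathcal Y'_\lambda=\mathcal X_\lambda$ for small general $\lambda$, and this fibre does not depend on $Y'$. ∎

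## 4. Signs

In §§4–6 we assume, in addition to (H), that the graph is either a disjoint union of Dynkin graphs, or affine with $v\ge\delta$. The roots are then the nonzero $\xi\in\mathbb Z^I$ with $(\xi,\xi)\le2$. The primitive positive roots are the real positive roots and, in the affine case, $\delta$.

Let $\Delta$ be the set of primitive positive roots $\beta\le v$ for which the smooth quiver variety of dimension vector $v-\beta$ is nonempty. For a primitive positive root $\beta\le v$, let $H_\beta$ be the set of $\lambda\in\beta^\perp$ that are orthogonal to no vector $0<\xi\le v$ except the multiples of $\beta$. It is a connected dense open subset of $\beta^\perp$. By (F3), over $\lambda\in H_\beta$ the simple unframed modules of dimension at most $v$ have dimension $\beta$, and they form a nonempty irreducible family.

We will use the following observation.

> **(E)** If $E$ is simple and unframed, and $C$ has no nonzero unframed quotient, then a nonsplit extension $0\to E\to M\to C\to0$ has no nonzero unframed quotient.

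Indeed, $E$ would map isomorphically onto such a quotient and split the sequence.

**Lemma 4.1.** In the affine case, $\delta\in\Delta$. In general, suppose that $\beta=\gamma+\gamma'\in\Delta$ with $\gamma,\gamma'$ primitive positive roots, and that $a(\gamma')+(\beta,\gamma')>0$. Then $\gamma\in\Delta$.

*Proof.* The weight attached to $v-\delta$ is dominant and at most $\Lambda_w$, and $\Lambda_w$ has positive level. So it is a weight of $L(\Lambda_w)$ [Kac, Proposition 12.5], and (F2) gives $\delta\in\Delta$.

For the second statement take $\lambda\in H_{\gamma'}$. Over $\lambda$, choose a simple module $E$ of dimension $\gamma'$, and a framed module $C$ of dimension $v-\beta$ with no nonzero unframed quotient. By (F1), $\operatorname{Ext}^1(C,E)\ne0$. Then (E) gives a stable module of dimension $v-\gamma$. ∎

**Lemma 4.2.** There is a partition $\Delta=\Delta^+\sqcup\Delta^-$ such that $\mathcal Y'_\lambda=\mathcal Y_{\pm,\lambda}$ whenever $\beta\in\Delta^\pm$ and $\lambda\in H_\beta$. If a primitive positive root $\beta\le v$ is not in $\Delta$, every module of $\mathcal Y'$ over $H_\beta$ is simple.

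*Proof.* Fix $\lambda\in H_\beta$. Stability over $\lambda$ depends only on the sign of $\theta(\beta)$. So on $\mathcal W_\lambda$ each $p_\theta$ equals $p_+$ or $p_-$.

Let $Z\subset\mathcal Y_{-,\lambda}$ be the locus of nonsimple modules. It consists exactly of the extensions in (E), with $\dim E=\beta$ and $\dim C=v-\beta$. If $\beta\notin\Delta$, then $Z$ is empty. Together with the dual statement, this proves the last assertion.

Suppose that $\beta\in\Delta$. The pairs $(E,C)$ form a connected family, by (F2) and (F3). We have $\operatorname{Hom}(C,E)=0$ and
$$\dim\operatorname{Ext}^1(C,E)\ge a(\beta)+(\beta,\beta)>0.$$
Hence the spaces $\mathbb P\operatorname{Ext}^1(C,E)$ form a closed subset of the projective bundle $\mathbb P(\mathcal C^1/\mathcal C^0)$, with nonempty connected fibres. It follows that $Z$ is nonempty and connected.

So the set $p_-^{-1}(Z)=\{p_+\ne p_-\}\subset\mathcal W_\lambda$ is nonempty and connected. Since $\sigma$ is locally $p_+$ or $p_-$, it equals exactly one of them on all of $\mathcal W_\lambda$.

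It remains to see that the sign does not depend on $\lambda$. Suppose that $\mathcal Y'_\lambda=\mathcal Y_{-,\lambda}$, and take $M\in Z$ with simple unframed submodule $E$. This submodule is good. By (F3), Lemma 2.1(b) and the openness of $\mathcal Y'$, every nearby fibre of $\mathcal Y'$ over $H_\beta$ contains a module with a nonzero unframed submodule. So the sign $-$ occurs on an open subset of $H_\beta$. Dually, so does the sign $+$. Since $H_\beta$ is connected, the sign is constant. ∎

Thus $\Delta^-$ records the roots that occur generically as submodules, and $\Delta^+$ those that occur as quotients. The next three lemmas compare this with what happens over special parameters.

**Lemma 4.3 (facets).** Let $M\in\mathcal Y'$, and let $\theta_1$ lie in the relative interior of a facet of $\omega(M)$. Suppose that $\theta_1$ vanishes on some nonzero unframed submodule, and let $B$ be a minimal such submodule. Then $B$ is $\theta_1$-stable and good, and $\dim B$ is a multiple of some $\beta\in\Delta^-$.

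Consequently, every facet inequality of $\omega(M)$ is either $\theta(\beta)\le0$ with $\beta\in\Delta^-$, or $\theta(\beta)\ge0$ with $\beta\in\Delta^+$.

*Proof.* By minimality $B$ is stable, hence a brick. By (F1) its dimension is a root, and so a multiple of a primitive root $\beta$. The facet inequality is $\theta(\beta)\le0$.

If $\theta_1$ vanished on a nonzero unframed quotient, the dimension of that quotient would be normal to the same facet. This would force $\omega(M)\subset\beta^\perp$, which is impossible. So $\theta_1>0$ on all nonzero unframed quotients of $M$. On the other hand $\theta_1\le0$ on the unframed submodules of $M/B$. Hence $B$ is good.

By (F3) and Lemma 2.1(b), the pair $B\subset M$ deforms within $\mathcal Y'$ to a parameter in $H_\beta$. Lemma 4.2 gives $\beta\in\Delta^-$. Facets defined by quotients are handled dually. ∎

**Lemma 4.4 (limits).** Let $\beta\in\Delta^-$, and let $E$ be a brick of dimension $\beta$ over $\lambda$. Then some $M\in\mathcal Y'_\lambda$ has a submodule with the same composition factors as $E$.

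Such a brick exists for every $\lambda\in\beta^\perp$, by (F3).

*Proof.* Put $\lambda_t=\lambda+t\lambda'$ with $\lambda'\in H_\beta$, so that $\lambda_t\in H_\beta$ for small $t\ne0$. Over $\lambda_t$, for $t$ near $0$, choose a deformation $E_t$ of $E$. Choose also a continuous family $C_t$ of framed modules of dimension $v-\beta$ with no nonzero unframed quotient.

For $t\neq0$, a nonsplit extension $M_t$ of $C_t$ by $E_t$ lies in $\mathcal Y'$, say $M_t=\sigma(z_t)$. Its image in $\mathcal X$ is that of $E_t\oplus C_t$, which converges as $t\to0$. By properness, a subsequence of the $z_t$ converges. Along it, $M_t$ converges in some $\mathcal Y_\theta$ to a module $M\in\mathcal Y'_\lambda$.

Along a further subsequence the subspaces $E_t\subset M_t$ converge to a submodule of $M$. It has the same trace functions as $E$, and hence the same composition factors. ∎

**Lemma 4.5 (excess).** Let $M\in\mathcal Y'_\lambda$. Let $E$ be an unframed brick over $\lambda$ whose dimension $\gamma\le v$ is a primitive root. Assume that $\operatorname{Hom}(E,M)\ne0=\operatorname{Hom}(M,E)$. Then the locus
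$$Z_E=\{M'\in\mathcal Y'_\lambda:\operatorname{Hom}(E,M')\ne0\}$$
has codimension at most $a(\gamma)+1$ at $M$. If $\gamma\notin\Delta^-$, it has codimension at most $a(\gamma)$ at $M$.

*Proof.* The first bound is Lemma 2.1(a) with $T$ a point. For the second, let $T$ be a disc with $\lambda_t\in H_\gamma$ for $t\ne0$. The locus in Lemma 2.1(a) has dimension at least $d-a(\gamma)$ at $(M,0)$. By Lemma 4.2 and the openness of $\mathcal Y'$, it lies in the fibre $t=0$ near that point. ∎

## 5. Rank two

In the affine case we assume from now on that $\delta\in\Delta^+$. The other case is dual.

**Proposition 5.1.**

1. Suppose that a real root $\beta\in\Delta$ is the sum of two real positive roots. Then both lie in $\Delta$, and at least one has the same sign as $\beta$.
2. The root $\delta$ is not the sum of two elements of $\Delta^-$.
3. If $\beta\in\Delta^-$ and $\beta-\delta>0$, then $\beta-\delta\in\Delta^-$.

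Each statement concerns a plane $L\subset\mathbb Q^I$.

- In (1), $L$ has type $A_2$. Its positive roots are $\eta_1,\eta_2$ and $\beta=\eta_1+\eta_2$.
- In (2) and (3), $L$ contains $\delta$. Its real positive roots are $\eta_1+k\delta$ and $\eta_2+k\delta$ for $k\ge0$, where $\eta_1+\eta_2=\delta$.

Fix $\lambda$ with $\lambda^\perp\cap\mathbb Q^I=L$. By (F3), there is a unique simple module $S_i$ of dimension $\eta_i$ over $\lambda$. In type $A_2$ there are no other simple unframed modules. In the affine case the others form a two-dimensional family of dimension vector $\delta$.

**Lemma 5.2.** Let $\{i,j\}=\{1,2\}$. Assume that $L$ has type $A_2$, or that $a(\eta_j)>0$. If $S_i$ is a submodule of some $M\in\mathcal Y'_\lambda$, then $\eta_i\in\Delta^-$. If $S_i$ is a quotient of some such $M$, then $\eta_i\in\Delta^+$.

*Proof.* We prove the first statement. The proof does not use the sign of $\delta$, so the second is dual.

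Suppose that $\eta_i\notin\Delta^-$. Since $M$ is a brick, $\operatorname{Hom}(M,S_i)=0$. By Lemma 4.5 and (F5), the semisimple modules in $\mathcal X_\lambda$ that contain $S_i$ form a set of dimension at least $d-2a(\eta_i)$.

Such a module is the direct sum of a simple framed module, $k$ simple modules of dimension $\delta$, and $S_1^{m_1}\oplus S_2^{m_2}$ with $m_i\ge1$. Put $\xi=m_1\eta_1+m_2\eta_2$. By (2.1), the modules of this type form a set of dimension at most
$$d-2a(\xi)-(\xi,\xi)-2k\,(a(\delta)-1).$$
In type $A_2$ the last term is absent.

We have $a(\xi)\ge a(\eta_i)$. If $(\xi,\xi)=0$, then $L$ is affine and $m_j=m_i\ge1$, so $a(\xi)>a(\eta_i)$. In every case the displayed number is less than $d-2a(\eta_i)$, a contradiction. ∎

**Proof of Proposition 5.1(1).** We have $(\beta,\eta_i)=1$, so $\eta_1,\eta_2\in\Delta$ by Lemma 4.1. If $\beta\in\Delta^-$, Lemma 4.4 gives a module in $\mathcal Y'_\lambda$ with a nonzero unframed submodule, and hence with a submodule $S_i$. By Lemma 5.2, $\eta_i\in\Delta^-$. The case $\beta\in\Delta^+$ is dual. ∎

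**Proof of Proposition 5.1(2).** Suppose that $\eta_1,\eta_2\in\Delta^-$. Since $a(\delta)>0$, we may assume that $a(\eta_2)>0$. By Lemma 5.2, no module in $\mathcal Y'_\lambda$ has $S_1$ as a quotient.

Choose a nonsplit extension $0\to S_1\to E\to S_2\to0$. It is a brick of dimension $\delta\in\Delta^+$. By the dual of Lemma 4.4, some module in $\mathcal Y'_\lambda$ has a quotient with composition factors $S_1,S_2$. That module must have $S_2$ as a quotient. Lemma 5.2 now forces $a(\eta_1)=0$, so $a(\eta_2)=a(\delta)$.

By Lemma 4.4, some $M\in\mathcal Y'_\lambda$ contains $S_2$. It is a brick, so it has neither $S_1$ nor $S_2$ as a quotient. Hence $\operatorname{Hom}(M,E)=0\ne\operatorname{Hom}(E,M)$. By Lemma 4.5, $Z_E$ has codimension at most $a(\delta)$ at $M$.

Every $M'\in Z_E$ near $M$ has a submodule $B$ isomorphic to $E$ or to $S_2$. We claim that $B$ is good. By (F1), there are no extensions in either direction between $S_1,S_2$ and the simple modules of dimension $\delta$. Like $M$, the module $M'$ has no quotient $S_1$ or $S_2$. So every composition factor of an unframed quotient $T$ of $M'$ has dimension $\delta$, and $\operatorname{Ext}^1(T,B)=0$. An embedding $T\subset M'/B$ therefore lifts to $M'$. Since $M'$ is a brick, this forces $T=0$, which proves the claim.

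By Lemma 2.1(c), $Z_E$ has codimension at least $a(\delta)+1$ at $M$. This is a contradiction. ∎

**Proof of Proposition 5.1(3).** Let $\Delta_\lambda^-$ be the set of $\beta\in\Delta^-$ that give a facet inequality of $\omega(M)$ for some $M\in\mathcal Y'_\lambda$. Its elements are real roots in $L$. We first prove:

> $(*)$ If $\beta\in\Delta^-_\lambda$ and $\gamma=\beta-\delta>0$, then $\gamma\in\Delta^-_\lambda$.

Choose $M$, $\theta_1$ and $B$ as in Lemma 4.3, with $\dim B=\beta$ and $\theta_1|_L\ne0$. Define the slope $\phi=\theta_1/\operatorname{ht}$. It vanishes at $\beta$ and is strictly monotone along the sequence
$$\eta_1,\ \eta_1+\delta,\ \eta_1+2\delta,\ \dots,\ \delta,\ \dots,\ \eta_2+2\delta,\ \eta_2+\delta,\ \eta_2 .\tag{5.1}$$
Call an unframed module *slope-stable* if its proper nonzero submodules have smaller slope. The module $B$ is slope-stable. Exactly one of $\gamma$ and $\delta$ has negative slope; call it $\kappa$.

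*Step 1: there is a slope-stable module $E$ of dimension $\kappa$ with $\operatorname{Hom}(E,B)\neq0$.* Note first that $\operatorname{Hom}(B,E)=0$ for every slope-stable $E$ of dimension $\kappa$, by comparison of slopes.

If $\kappa=\gamma$, then (F3) provides a slope-semistable module $E$. It is stable, because $\gamma$ is primitive and $\phi$ separates the positive rays in $L$. Since $(\gamma,\beta)=2$, (F1) gives $\operatorname{Hom}(E,B)\ne0$.

If $\kappa=\delta$, choose the indices so that $\phi(\eta_i)<\phi(\eta_j)$. On $\mathbb P\operatorname{Ext}^1(S_j,S_i)=\mathbb P^1$ consider the universal extension
$$0\to S_i\otimes\mathcal O(1)\to\mathcal E\to S_j\otimes\mathcal O\to0 .$$
Its fibres are slope-stable. The complex $\mathcal C^\bullet(\mathcal E,B)$ has alternating rank $(\delta,\beta)=0$ and alternating degree $-(\eta_i,\beta)\ne0$. So it fails to be exact at some fibre $E$. There $H^2=0$ and the Euler characteristic is zero, so $H^0\ne0$.

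*Step 2: a large family.* The nonzero unframed quotients of $M$ have positive slope, so $\operatorname{Hom}(M,E)=0$. Lemma 4.5 shows that $Z_E$ has codimension at most $a(\beta)$ at $M$. Indeed, the bound is $a(\gamma)+1\le a(\beta)$ if $\kappa=\gamma$, and $a(\delta)\le a(\beta)$ if $\kappa=\delta$.

*Step 3: facets of its members.* Let $M'\in Z_E$ be near $M$. Its nonzero unframed quotients have positive slope, and its unframed submodules have slope at most $0$. It contains a nonzero quotient of $E$. So the maximal slope $s$ of an unframed submodule of $M'$ lies in $[\phi(\kappa),0]$.

The parameter $\theta_1-s\operatorname{ht}$ lies on the boundary of $\omega(M')$ and is nonzero on $L$. The cone $\omega(M')$ is the preimage of a two-dimensional cone, so this parameter lies in the relative interior of a facet. By Lemma 4.3, $M'$ has a good slope-stable submodule $B'$ of slope $s$ and dimension $\beta'\in\Delta_\lambda^-$. The root $\beta'$ is real. By (5.1), either $\beta'=\gamma$, or $\beta'=\beta+k\delta$ with $k\ge0$.

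A slope-stable module whose dimension is a given real root is unique up to isomorphism, because (F1) gives a nonzero map between any two of them. By Lemma 2.1(c), the modules $M'$ with $\beta'=\beta+k\delta$ for some $k\geq 0$ therefore form a set of codimension at least $a(\beta)+1$. By Step 2, some $M'$ has $\beta'=\gamma$. This proves $(*)$.

By $(*)$ and part (2), we have $\Delta^-_\lambda=\{\eta_i+k\delta:0\le k<m\}$ for some $i$ and some $m\ge0$. Choose $\theta$ with $\theta(\delta)=1$ and $\theta(\eta_i)=\frac12-m$. Then $\theta$ is negative on $\Delta_\lambda^-$ and positive on all other positive roots in $L$. By Lemma 4.3, every module in $\mathcal Y'_\lambda$ is $\theta$-stable. Lemma 4.4 then gives $\theta(\beta)<0$ for every $\beta\in\Delta^-\cap L$. So $\Delta^-\cap L=\Delta^-_\lambda$, and (3) follows from $(*)$. ∎

## 6. Proof of Theorems A and B

The next argument follows the standard theory of biclosed sets and inversion sets of roots; compare [P, BaS].

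**Proposition 6.1.** There is a $\theta$ that is negative on $\Delta^-$ and positive on $\Delta^+$.

*Proof.* Let $N$ be the smallest set of real positive roots that contains $\Delta^-$ and contains every real root that is a sum of two of its elements. Proposition 5.1(1) and induction on height give $N\cap\Delta=\Delta^-$. We prove the following two statements together, by induction on the height of the sum.

- (i) If $\beta\in N$ is the sum of positive roots $\gamma$ and $\gamma'$, then $\gamma\in N$ or $\gamma'\in N$.
- (ii) No imaginary root is the sum of two elements of $N$.

*Proof of (i).* If $\beta\in\Delta^-$, apply Proposition 5.1(1) or (3). Otherwise $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2\in N$. Write $|x|^2=(x,x)$. Then
$$|\beta_1-\gamma|^2+|\beta_1-\gamma'|^2=|\beta_1|^2+|\beta_2|^2+|\gamma|^2+|\gamma'|^2-|\beta|^2\le6 .$$
The form is even. So, after exchanging $\gamma$ and $\gamma'$ if necessary, $\eta=\beta_1-\gamma=\gamma'-\beta_2$ is zero or a root.

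If $\eta=0$ we are done. Otherwise, after exchanging $(\beta_1,\gamma)$ with $(\beta_2,\gamma')$ if necessary, $\eta$ is positive. Induction applied to $\beta_1=\gamma+\eta$ gives $\gamma\in N$ or $\eta\in N$. In the second case $\gamma'=\eta+\beta_2$ is real by (ii), so it lies in $N$.

*Proof of (ii).* Suppose that $\beta_1+\beta_2=k\delta$ with $\beta_1,\beta_2\in N$. If $k\ge2$, one of the roots $\beta_i-\delta$ is positive. It lies in $N$ by (i), which contradicts the case $k-1$.

If $k=1$, choose the pair so that $a(\beta_2)>0$ and, subject to this, $\beta_2$ has minimal height. By Lemma 4.1, $\beta_1\in\Delta$, so $\beta_1\in\Delta^-$. By Proposition 5.1(2), $\beta_2\notin\Delta^-$. Hence $\beta_2=\xi+\xi'$ with $\xi,\xi'\in N$ and $a(\xi')>0$. Now $\beta_1+\xi=\delta-\xi'$ is a real root, so it lies in $N$. The pair $(\beta_1+\xi,\xi')$ contradicts minimality.

*The set $N$ is finite.* This needs proof only in the affine case. The image of $N$ in the finite root system in $\mathbb Z^I/\mathbb Z\delta$ is closed, and by (ii) it contains no pair of opposite roots. So it lies in a positive system [Bou, VI.1.7]. Thus some linear form vanishing on $\delta$ is at least $1$ on $N$. This form is bounded on the set of roots, so each element of $N$ is a sum of a bounded number of elements of $\Delta^-$.

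*Conclusion.* Let $\Phi^+$ be the set of positive roots, and put $\Psi=N\cup-(\Phi^+\setminus N)$. This set has three properties:

- it contains exactly one root of each opposite pair;
- no three of its elements sum to zero, by (i), (ii) and the definition of $N$;
- $\Psi\cap\Phi^+$ is a finite set of real roots.

Every nonsimple real positive root is the sum of two positive roots. So if $\Psi\cap\Phi^+$ is nonempty, an element of minimal height is a simple root $e_i$. The reflected set $s_i\Psi$ has the same three properties and one fewer positive element. By induction, $u\Psi=-\Phi^+$ for some element $u$ of the Weyl group. Then $\theta=\operatorname{ht}\circ u$ is negative on $N\supset\Delta^-$ and positive on $\Phi^+\setminus N\supset\Delta^+$. ∎

**Proof of Theorem B.** Cases (2) and (3) satisfy the assumptions of §4. In case (1), the canonical decomposition [CB2, Theorem 1.1] writes $X$ as the product of a quiver variety with simple $(v',w)$ and of unframed quiver varieties. In Dynkin type the unframed factors are points. After replacing $v$ by $v'$ and deleting the vertices outside its support, either $X$ is a point or the assumptions of §4 hold.

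Take $\theta$ as in Proposition 6.1, and perturb it so that it is generic. By Lemma 4.3, every module in $Y'$ is $\theta$-stable. So $Y'$ is an open subvariety of $Y_\theta$. It is also closed, because it is proper over $X$. Hence $Y'=Y_\theta$, which is projective over $X$. ∎

**Proof of Theorem A.** By [M] (see [Y, §4]), $\mathcal S_{\mathbf d',\mathbf d}$ is a variety $\mathfrak M_0(v,w)$ of type A. Theorem B gives projectivity. The classification and the count in [Y] therefore apply to all crepant resolutions. ∎

## 7. Proof of Theorem C

In type $\tilde A$, either $v\ge\delta=(1,\dots,1)$ or the support of $v$ is a union of Dynkin graphs. So §6 shows that (2) implies (1).

For the converse we glue local resolutions, following the method of Kaplan and Schedler [KS], who treated $\tilde D_4$ among other examples. We need a vector $v$ and a subspace $L\subset\mathbb Q^I$ such that
$$S=\{\xi\in L\cap\mathbb Z^I:\ 0<\xi\le v,\ (\xi,\xi)\le2\}$$
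has a partition $S^+\sqcup S^-$ with the following properties.

- (S1) The elements of $S$ are primitive roots, and none is a sum of two or more elements of $S$.
- (S2) Every subset of $S$ with sum at most $v$ is linearly independent and pairwise orthogonal.
- (S3) No linear form is positive on $S^+$ and negative on $S^-$.

*Types $\tilde D$ and $\tilde E$.* Let $i$ be a branch vertex, so that $\delta_i\ge2$, and let $j,k$ be two of its neighbours. The roots $\beta=e_i$ and $\gamma=e_i+e_j+e_k$ are orthogonal. Take $v=\delta-e_i$ and $L=\langle\beta,\gamma,\delta\rangle$. Then $S$ is the union of
$$S^+=\{\beta,\delta-\beta\}\quad\text{and}\quad S^-=\{\gamma,\delta-\gamma\}.$$
These are real roots with pairwise nonpositive products, which gives (S1). Property (S2) holds because $\delta\not\le v$. Property (S3) holds because both sets have sum $\delta$.

*Graphs that are neither Dynkin nor affine.* The open cone
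$$\{x:\ x_i>0\text{ and }(x,e_i)<0\text{ for all }i\}$$
is nonempty, and its lattice points are roots [Kac, Theorems 4.3 and 5.4]. Choose distinct vertices $1,2,3$ and put $u=e_1-e_2$. The lattice $\mathbb Z^I/\mathbb Zu$ has rank at least two. So we can choose $\gamma\in\mathbb Z^I$ with primitive image in that lattice, deep enough in the cone that $\gamma\pm u$ also lie in it.

Take $v=\gamma+e_1+e_2$ and $L=\langle\gamma,u\rangle$. Then $L\cap\mathbb Z^I=\mathbb Z\gamma+\mathbb Zu$. Looking at the coordinates $1,2,3$ shows that $S=\{\gamma,\gamma\pm u\}$. Put $S^+=\{\gamma\pm u\}$ and $S^-=\{\gamma\}$. Any sum of two elements of $S$ exceeds $v$ at the vertex $3$, and (S1)–(S3) follow.

*The resolution.* Take $w$ large. If $w\ge2v$, there is a simple framed module of each dimension $v'\le v$. To build one, take zero maps on the edges, injections $V_i\to W_i$, and surjections $W_i\to V_i$ such that each composite $V_i\to V_i$ vanishes.

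Choose a rational $\theta_0$ that vanishes on a vector $0<\xi\le v$ exactly when $\xi\in L$. The unframed stable factors of a $\theta_0$-semistable module are bricks, so their dimensions lie in $S$. For each $T\subset S$ with sum at most $v$, let $X_T\subset\mathfrak M_{\theta_0}(v,w)$ be the set where all these dimensions lie in $T$. By (S1), having a factor of a given dimension in $S$ is a closed condition. So the $X_T$ form an open cover.

By (S2), there is a generic $\theta_T$ near $\theta_0$ that is positive on $T\cap S^+$ and negative on $T\cap S^-$. By (S2) and (F1), there are no extensions between stable factors with different dimensions in $T$. Hence a $\theta_0$-semistable module over $X_T$ is $\theta_T$-stable exactly when

- it has no $\theta_0$-stable submodule with dimension in $S^+$, and
- it has no $\theta_0$-stable quotient with dimension in $S^-$.

This condition does not depend on $T$. So the restrictions of the $Y_{\theta_T}$ to the $X_T$ glue to a smooth symplectic variety $Y'$ that is proper over $\mathfrak M_{\theta_0}(v,w)$. It is a crepant resolution of $X$.

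*It is not projective.* By (2.1) and (F5), for $w$ large the nonsimple modules have codimension at least two in every $Y_\theta$, and hence in $Y'$. If $Y'$ were projective, then $Y'\cong Y_\theta$ over $X$ for some $\theta$, by (F4). The two universal families agree on the simple locus, and so everywhere by Hartogs' theorem. Thus every module in $Y'$ would be $\theta$-stable.

For $\beta\in S$, take a $\theta_0$-stable module $B$ of dimension $\beta$, which exists by (F3) and (S1). Take also a simple framed module $C$ of dimension $v-\beta$. For $w$ large, (F1) gives nonsplit extensions of $B$ and $C$ in both directions. The one with submodule $B$ lies in $Y'$ if $\beta\in S^-$, and the one with quotient $B$ lies in $Y'$ if $\beta\in S^+$. So $\theta$ would be negative on $S^-$ and positive on $S^+$, contradicting (S3). ∎

## References

- [AP] M. Arbo, N. Proudfoot, *Hypertoric varieties and zonotopal tilings*, IMRN (2016).
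- [BaS] G. Barkley, D. Speyer, *Affine extended weak order is a lattice*, arXiv preprint (2023).
- [BC] G. Bellamy, A. Craw, *Birational geometry of symplectic quotient singularities*, Invent. Math. 222 (2020).
- [BCS] G. Bellamy, A. Craw, T. Schedler, *Birational geometry of quiver varieties and other GIT quotients*, arXiv:2212.09623.
- [BS] G. Bellamy, T. Schedler, *Symplectic resolutions of quiver varieties*, Selecta Math. 27 (2021).
- [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- [Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Chapters IV–VI.
- [CB1] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).
- [CB2] W. Crawley-Boevey, *Decomposition of Marsden–Weinstein reductions for representations of quivers*, Compositio Math. 130 (2002).
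- [CBK] W. Crawley-Boevey, Y. Kimura, *On deformed preprojective algebras*, J. Pure Appl. Algebra 226 (2022).
- [CBV] W. Crawley-Boevey, M. Van den Bergh, *Absolutely indecomposable representations and Kac–Moody Lie algebras*, Invent. Math. 155 (2004).
- [God] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.
- [H] A. Hubbard, *All crepant resolutions of hyperpolygon spaces via their Cox rings*, arXiv:2406.04117.
- [Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- [Kal] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. Reine Angew. Math. 600 (2006).
- [KS] D. Kaplan, T. Schedler, *Nonprojective crepant resolutions of quiver varieties*, arXiv:2505.08624.
- [M] A. Maffei, *Quiver varieties of type A*, Comment. Math. Helv. 80 (2005).
- [N1] H. Nakajima, *Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras*, Duke Math. J. 76 (1994).
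- [N2] H. Nakajima, *Quiver varieties and Kac–Moody algebras*, Duke Math. J. 91 (1998).
- [P] P. Papi, *A characterization of a special ordering in a root system*, Proc. Amer. Math. Soc. 120 (1994).
- [Y] R. Yamagishi, *Crepant resolutions of a Slodowy slice in a nilpotent orbit closure in $\mathfrak{sl}_N(\mathbb C)$*, Publ. RIMS 51 (2015), 465–488; arXiv:1407.3139.
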